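# Graybox calibration beyond the prediction-error bound: optimal rates from finite-shot data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Graybox model is trained on randomly drawn control pulses and then optimized offline to calibrate a gate. Pathumsoot *et al.* bounded the error of its predicted average gate fidelity (AGF) by the square root of its excess loss, for one qubit and on average over pulses. We determine what can be guaranteed at the calibrated pulse itself. Consider a locally controllable $d$-level system with $p>q=d^2-1$ pulse parameters and weak, unknown noise of Hölder smoothness $\beta\ge1$. From $m$ random pulses with $n$ shots per setting, we obtain a pulse with AGF prediction error $O(\varepsilon)$ and coherent infidelity $O(\varepsilon^2)$, where
$$\varepsilon=\min\{(mn)^{-\beta/(2\beta+p)},\,n^{-1/2}\}+m^{-1/q-(\beta-1)/p}.$$
This infidelity is minimax optimal among all protocols that probe only the sampled pulses, up to one logarithm. When $n$ exceeds $m^{2\beta/p}$ by a power of $m$, the logarithm disappears, and $\varepsilon$ is polynomially smaller than the worst-case value of the earlier bound for every learning algorithm. We also find the optimal division of a shot budget, up to constants. Few-shot datasets turn out to be polynomially suboptimal for calibration.

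## I. Introduction

Quantum error correction needs gates whose errors are both small and known. Closed-loop calibration finds such gates by repeatedly testing new pulses on the device. Open-loop calibration collects one dataset, fits a model, and optimizes the pulse offline. In the Graybox method [1], the model joins the known ideal dynamics (the Whitebox) to a learned description of the noise (the Blackbox).

Pathumsoot, Chantasri, Hajdušek and Van Meter [2] studied how a finite number $n$ of shots affects this method. For one qubit, they showed that the expected squared-error loss $\mathbb E[\mathcal L]$ is at least $2/(3n)$, and that the AGF satisfies
$$\mathbb E_x\big|\bar F_{\rm model}-\bar F_{\rm exact}\big|\le\sqrt{\tfrac34\Big(\mathbb E[\mathcal L]-\tfrac{2}{3n}\Big)}.\tag{1}$$
They took this as an indication that a few shots per pulse can suffice for a precise gate. However, Eq. (1) averages over random pulses $x$, so it does not cover the pulse selected by an optimizer. It also leaves open how much data a given gate quality costs.

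Later work added Bayesian uncertainty estimates [3] and treated two qubits numerically [4]. Rigorous results on classical surrogates [5,6] again concern the average prediction error. For that error, the bounds of Gan *et al.* [5] favor one shot per input when changing inputs is free. In statistics, the optimal prediction rates for smooth functions are known [7], including their dependence on the noise level [8]. Optimal rates are also known for locating an isolated root [9,10] or a minimizer [11] from random samples at a fixed noise level. Calibration differs in two ways: the experimenter chooses the noise level, and any point of a whole manifold of solutions is acceptable.

We show that these differences change the rate. Let
$$\varepsilon_{m,n}=\min\Big\{(mn)^{-\frac{\beta}{2\beta+p}},\,n^{-\frac12}\Big\}+m^{-\gamma},\qquad \gamma=\frac1q+\frac{\beta-1}{p}.\tag{2}$$
Our contributions are as follows.

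- **(C1)** In the worst case, no protocol attains a coherent infidelity below order $\varepsilon_{m,n}^2/\ln m$. With many shots the logarithm is absent.
- **(C2)** Any smooth trained model can be corrected with one held-out pulse so that a counterpart of Eq. (1) holds at the calibrated pulse. Its exponents do not depend on $p$.
- **(C3)** An offline procedure attains AGF error $O(\varepsilon_{m,n})$ and coherent infidelity $O(\varepsilon_{m,n}^2)$.

The gain has a geometric origin. A given pulse is about $m^{-1/p}$ away from the nearest sample. The pulses that implement the target form a set of codimension $q$, and some sample lies within about $m^{-1/q}$ of that set.

Several ingredients are borrowed. Berger *et al.* [12] use the fact that only $q$ pulse directions matter to speed up closed-loop calibration. Keeping samples whose output is near a target and then adjusting them by regression is familiar from approximate Bayesian computation [13]. Matching a surrogate to a measured value is standard in trust-region methods [14]. To our knowledge, the exponent $\gamma$, its lower bound, and the resulting shot allocation are new.

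Section II A defines the problem. Sections II B and II C derive the lower and upper bounds, and Sec. II D optimizes the shot budget. Section III gives a procedure and an example, and Sec. IV concludes. Three appendices complete the proofs.

## II. Analytical Framework

### A. Predictive model and calibration error

A pulse $x\in\mathcal X=[0,1]^p$ produces a channel $\mathcal E_x$ on a $d$-level system. The target gate is $G$. We put $q=d^2-1$ and assume $p>q$. In an orthonormal basis $\{B_a\}$ of traceless Hermitian operators, define the real $q\times q$ matrix
$$T_{ab}(x)=\operatorname{Tr}\big[B_a\,G^\dagger\mathcal E_x(B_b)\,G\big].$$
Let $R(x)$ be the same matrix for the Whitebox unitary. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius norm and inner product.

The matrices of unitary channels form a compact group $\mathcal G\subset SO(q)$ of dimension $q$. Let $\Pi$ be the orthogonal projection onto its Lie algebra $\mathfrak g$, and put $g(x)=\Pi T(x)$. The AGF [15] and the *coherent infidelity* are
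$$\bar F(x)=\frac1d+\frac{\operatorname{tr}T(x)}{d(d+1)},\qquad r(x)=\max_{V\in\mathcal G}\frac{\langle V-I,T(x)\rangle}{d(d+1)}.\tag{3}$$

Thus $r$ is the fidelity that a perfect corrective unitary would recover. The gap $\max\bar F-\bar F(x)$ is at most $r(x)$ plus the oscillation of $\bar F+r$ over $\mathcal X$. We focus on $r$ because, for gates of fixed duration, the fidelity lost to weak Markovian dissipation is independent of the pulse to first order [16].

Fix $\beta\ge1$ and let $\ell=\lceil\beta\rceil-1$. The norm $\|\cdot\|_\beta$ bounds all derivatives up to order $\ell$ and the $(\beta-\ell)$-Hölder constants of those of order $\ell$. The norm $\|\cdot\|_{\rm Lip}$ is the case $\beta=1$. We impose four requirements.

- **(R1) Controllability.** $R$ is smooth on a neighborhood of $\mathcal X$, and $R(x_0)=I$ at an interior point $x_0$. Its derivative has rank $q$ wherever $R(x)=I$. By Sard's theorem, the rank condition holds for almost every target.
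- **(R2) Noise.** $\|T-R\|_\beta\le L$ and $\|T-R\|_{\rm Lip}\le\eta$. Here $L>0$ is arbitrary, and $\eta>0$ is below a threshold set by the Whitebox. We call such devices *admissible*.
- **(R3) Pulses.** The pulses $x_1,\dots,x_m$ are independent, with a common density bounded above and away from zero on $\mathcal X$.
- **(R4) Shots.** Each pulse receives $n$ independent shots in each of $M$ fixed, tomographically complete settings with known preparations and measurements. Reference [2] uses $M=18$.

Write $N=mn$ and $\sigma=n^{-1/2}$. Positive constants $c,C$ may depend on the quantities fixed above, and on the parameters $\delta,\kappa$ introduced below. They never depend on $m$, $n$ or the device. Throughout, $m$ exceeds such a constant.

Linear inversion of the measured expectation values gives independent pairs $(x_i,Y_i)$ with
$$Y_i=T(x_i)+\zeta_i,\qquad\mathbb E[\zeta_i\mid x_i]=0,\qquad\mathbb E\big[|\zeta_i|^\nu\mid x_i\big]\le C_\nu\sigma^\nu\quad(\nu\ge1).\tag{4}$$
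The same inversion turns a model's bounded predictions into a matrix $\check T(x)$, from which Eq. (3) gives $\bar F_{\rm model}$.

The *excess loss* $\Delta$ is the mean squared difference between the predicted and exact expectation values. It satisfies $\int_{\mathcal X}|\check T-T|^2\le C\Delta$. The bracket in Eq. (1) is at least $\Delta$, with equality for a unitary device.

Appendix A provides a ball $\mathcal B$ of radius $b$ about $x_0$, whose double $2\mathcal B$ lies in $\mathcal X$, together with a linear map $J:\mathfrak g\to\mathbb R^p$ and a constant $C_0$. These depend only on the Whitebox and have three properties.

**(G1)** For $x$ and $x+Ju$ in $2\mathcal B$,
$$r(x)\le\frac{|g(x)|^2}{d(d+1)},\qquad|g(x+Ju)-g(x)-u|\le\tfrac14|u|.\tag{5}$$

**(G2)** If $x\in\mathcal B$ and $C_0|g(x)|\le b$, then $g$ has a zero within $C_0|g(x)|$ of $x$. There is also a zero $x_0+Ju_*$ with $|Ju_*|\le b/2$.

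**(G3)** For $t\le c$, the set $\{x\in\mathcal B:|g(x)|\le t\}$ has volume at least $ct^q$. For every ball $Q$ of radius $h$, every $t>0$ and every $\nu>q$,
$$\int_{Q\cap\mathcal B}\min\{1,(t/|g|)^\nu\}\,dx\le C_\nu h^{p-q}t^q.\tag{6}$$

### B. Fundamental Limitations of Open-Loop Calibration

For the lower bound we allow more than tomography. A *protocol* may use each sampled pulse $Mn$ times in arbitrary adaptive circuits, with ancillas and perfect auxiliary gates. It then outputs any $\hat x\in\mathcal X$.

**Result (C1).** *For every protocol there is an admissible device on which, with probability at least $1/2$,*
$$r(\hat x)\ge c\left[\frac{\min\{N^{-2\beta/(2\beta+p)},\,n^{-1}\}}{\ln m}+m^{-2\gamma}\right].\tag{7}$$
*If $n\ge m^{2\beta/p+\kappa}$ for a fixed $\kappa>0$, the factor $\ln m$ can be omitted.*

It suffices to prove the two terms separately.

*A family of devices.* Fix $A\in\mathfrak g$ with $|A|=1$, and a small constant $s\in(0,1]$. Given a real function $f$, let each use of pulse $x$ apply the unitary with matrix $e^{(f(x)+sZ)A}R(x)$, where $Z$ is a fresh standard normal variable. Then
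$$T(x)=De^{f(x)A}R(x),\qquad D=e^{s^2A^2/2}.$$
The matrix $D$ is symmetric and $D\ge I/2$. The device is admissible whenever $\|f\|_\beta\le c_0$, for a small constant $c_0\le1$.

For orthogonal $W$,
$$\operatorname{tr}D-\operatorname{tr}DW=\tfrac12\operatorname{tr}\big[D(I-W)(I-W)^{\mathsf T}\big]\ge\tfrac14|I-W|^2.$$
The maximum in Eq. (3) is therefore attained at $V=e^{fA}R$, and
$$r(x)\ge\frac{\rho_f(x)^2}{4d(d+1)},\qquad\rho_f(x)=\big|R(x)-e^{-f(x)A}\big|.\tag{8}$$
On this family $\bar F+r$ is constant, and $r$ vanishes somewhere by (G1) and (G2). So Eq. (7) also bounds the full gap $\max\bar F-\bar F(\hat x)$ from below.

Call $\hat x$ a *success* at tolerance $\lambda$ if $\rho_f(\hat x)\le\lambda$. Diagonalizing $A$ gives $|e^{tA}-I|\ge2|t|/\pi$ for $|t|\le\pi$. Hence, if one pulse $x$ is a success for two functions $f,f'$ bounded by $1$, then
$$|f(x)-f'(x)|\le\pi\lambda.\tag{9}$$

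As in the classical-simulation method of quantum metrology [17], we reveal all the random angles. Any protocol can be simulated from them. Their means are sufficient statistics, so the data reduce to independent Gaussian observations of $f(x_i)$ with variance $s^2/(Mn)$.

We build $f$ from bumps. Let $\phi$ be smooth, with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]^p$ and supported in $(-1,1)^p$. Scales $h$ in the lower bounds are rounded so that $1/h$ is an integer. For $j\in\{0,\dots,1/h\}^p$, put
$$\phi_j(x)=\phi(x/h-j),\qquad Q_j=hj+(-h,h)^p.$$
Let $k_j$ count the samples in $Q_j$. Assign to each $x$ a nearest lattice index $j(x)$, so that $\phi_{j(x)}(x)=1$.

*The shot-noise term.* Take $f=a\sum_j\xi_j\phi_j$ with independent standard normal $\xi_j$ and $a=ch^\beta/\sqrt{\ln m}$. Since $1/h$ will be polynomial in $m$, we have $\|f\|_\beta\le c_0$ with probability at least $0.9$. Choose $k$ so that $\max_jk_j\le k$ with probability at least $0.9$.

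The index $j(\hat x)$ is determined by the data and the protocol's own randomness. Condition on these and on all coefficients except $\xi_{j(\hat x)}$. If $\max_j k_j\le k$, then $f(\hat x)$ is conditionally Gaussian with variance at least
$$v=\big(a^{-2}+Mnk/s^2\big)^{-1}.$$
By Eq. (9), the probability of success together with $\|f\|_\beta\le c_0$ is at most $0.1+\pi\lambda/\sqrt{2\pi v}$. This is below $0.2$ for $\lambda=\sqrt v/13$. Some admissible device therefore has $r(\hat x)\ge cv$ with probability at least $7/9$.

There are three choices of scale.

1. If $n\le m^{2\beta/p}$, take $h=N^{-1/(2\beta+p)}\ge m^{-1/p}$. Chernoff's bound allows $k=Cmh^p\ln m$, so $v\ge ch^{2\beta}/\ln m$.
2. If $n\ge m^{2\beta/p}$, take $h=m^{-1/p}$ and $k=C\ln m$. Then $v\ge c/(n\ln m)$.
3. If $n\ge m^{2\beta/p+\kappa}$, take $h=m^{-1/p-\kappa/(4\beta)}$. Since $\Pr(\max_jk_j\ge k)\le Ch^{-p}(Cmh^p)^k$, a constant $k$ suffices. Also $a^{-2}\le Cn$, so $v\ge c/n$.

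*The sampling term.* Appendix B proves $r(\hat x)\ge cm^{-2\gamma}$, even when every $f(x_i)$ is known exactly. This completes the proof of (C1).

*The limit of Eq. (1).* The same family shows that every learning algorithm has, on some admissible device,
$$\mathbb E\sqrt\Delta\ge c\big(N^{-\beta/(2\beta+p)}+m^{-\beta/p}\big).\tag{10}$$
This is the usual regression rate [7,8], and it follows from Assouad's argument [18].

Take $h=\max\{N^{-1/(2\beta+p)},m^{-1/p}\}$ and $f=ch^\beta\sum_j\pm\phi_j$, with independent fair signs on the disjoint cubes with even indices. At the first scale, flipping one sign changes the data law by bounded relative entropy. At the second, each cube is empty with probability at least $c$. Either way, any guess of a sign is wrong with probability at least $c$. Guessing each sign by proximity to $\check T$, every mistake contributes $ch^{2\beta+p}$ to $\int|\check T-T|^2$. The fraction of mistakes is at most its own square root, which gives Eq. (10).

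### C. Performance Bounds at the Calibrated Pulse

Our procedures return a pulse $\hat x\in2\mathcal B$ and a predicted matrix $\hat T$. By Eqs. (3) and (5),
$$\big|\bar F_{\rm model}(\hat x)-\bar F_{\rm exact}(\hat x)\big|+\sqrt{r(\hat x)}\le C\big(|\hat T-T(\hat x)|+|g(\hat x)|\big).\tag{11}$$
We fix a failure probability $\delta>0$ and bound the right-hand side.

*Selecting an anchor.* Let $\tau=K(\sigma+m^{-1/q})$, where $K\ge1$ is a large constant depending on $\delta$. We may assume that $\tau$ is small. Otherwise $n$ is bounded, and any bound containing the term $C\sigma$ holds for $\hat x=x_0$ and $\hat T=I$.

Accept sample $i$ if $x_i\in\mathcal B$ and $|\Pi Y_i|\le\tau$. The first accepted sample is the *anchor* $(x_*,Y_*)$, with noise $\zeta_*$. The constants in the next three paragraphs do not depend on $K$.

A sample in $\mathcal B$ is accepted whenever $|g(x_i)|\le\tau/2$ and $|\zeta_i|\le\tau/2$. By (G3) and Eq. (4), this has probability at least $c\tau^q$. An anchor therefore exists with probability at least $1-e^{-cK^q}$. Given that it exists, it is distributed as one sample conditioned on acceptance.

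If $|g(x)|>2\tau$, acceptance requires $|\zeta|\ge|g(x)|/2$. Markov's inequality and the Cauchy–Schwarz inequality give
$$\Pr(\text{accept}\mid x)\le C\min\{1,(\tau/|g(x)|)^{2q+2}\},$$
$$\mathbb E\big[|\zeta|\mathbf 1_{\rm accept}\mid x\big]\le C\sigma\min\{1,(\tau/|g(x)|)^{q+1}\}.$$
Integrating with Eq. (6) and dividing by $c\tau^q$, we find
$$\mathbb E|\zeta_*|\le C\sigma,\qquad\Pr(x_*\in Q)\le CH^{p-q}\ \text{ for every ball $Q$ of radius $H$}.\tag{12}$$
Selecting the anchor from noisy data thus inflates its noise by only a constant factor.

With conditional probability at least $1-C/K$ we have $|\zeta_*|\le K\sigma$, and hence $|g(x_*)|\le2\tau$. By (G2), the ball $\mathcal B_*$ of radius $2C_0\tau$ about $x_*$ then contains a zero of $g$.

*Correcting the model.* Given a model $\check T$, define
$$\hat T(x)=Y_*+\check T(x)-\check T(x_*),\qquad\hat x\in\arg\min_{x\in\mathcal B_*}|\Pi\hat T(x)|.\tag{13}$$
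Let $\Psi=\check T-T$ and $\omega=\max_{\mathcal B_*}|\Psi(x)-\Psi(x_*)|$. Since $\hat T(x)-T(x)=\zeta_*+\Psi(x)-\Psi(x_*)$, the corrected model errs by at most $K\sigma+\omega$ throughout $\mathcal B_*$. Comparing $\hat x$ with the zero of $g$ in $\mathcal B_*$ gives
$$|\hat T(\hat x)-T(\hat x)|\le K\sigma+\omega,\qquad|g(\hat x)|\le2(K\sigma+\omega).\tag{14}$$
Only the variation of the model error across a small ball matters. We first bound it by the excess loss.

**Result (C2).** *Let $\check T$ be a model with $\|\check T\|_\beta\le C$ and excess loss $\Delta$, trained independently of $m$ held-out pulses. Correct it by Eq. (13). With probability at least $1-\delta$,*
$$\big|\bar F_{\rm model}(\hat x)-\bar F_{\rm exact}(\hat x)\big|+\sqrt{r(\hat x)}\le C\Big[n^{-\frac12}+m^{-\frac1q}\Delta^{\frac{\beta-1}{2\beta+q}}+m^{-\frac\beta q}\Big].\tag{15}$$

To prove this, take $H=\max\{2C_0\tau,\,c\Delta^{1/(2\beta+q)}\}\le b$ and put
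$$\Psi_H^2=H^{-p}\int_{|x-x_*|\le H}|\Psi|^2dx.$$
Fubini's theorem and Eq. (12) give $\mathbb E\Psi_H^2\le CH^{-q}\Delta\le CH^{2\beta}$. Thus $\Psi_H\le CH^\beta$ except with probability $\delta/2$.

On the ball of radius $H$, the function $\Psi$ differs from its Taylor polynomial of degree $\ell$ by at most $CH^\beta$. All norms on polynomials of degree at most $\ell$ are equivalent, so rescaling gives
$$H^{|\alpha|}|\partial^\alpha\Psi(x_*)|\le C(\Psi_H+H^\beta)\le CH^\beta\qquad(|\alpha|\le\ell).$$
A Taylor expansion on $\mathcal B_*$ now yields
$$\omega\le C\Big(\sum_{1\le|\alpha|\le\ell}\tau^{|\alpha|}H^{\beta-|\alpha|}+\tau^\beta\Big)\le C\tau H^{\beta-1}.\tag{16}$$
Substituting $\tau$ and $H$ into Eqs. (11) and (14) proves Eq. (15).

To reach the optimal rate we use a local polynomial as the model. For fixed $x\in\mathcal B$ and $m^{-1/p}\le h\le b$, Appendix C constructs a polynomial $P$ of degree at most $\ell$ from half of the data, such that
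$$\big(\mathbb E|\partial^\alpha P(x)-\partial^\alpha T(x)|^\nu\big)^{1/\nu}\le C_\nu h^{-|\alpha|}\big[h^\beta+(Nh^p)^{-1/2}\big]\tag{17}$$
for all $|\alpha|\le\ell$ and $\nu\ge2$.

**Result (C3).** *There is an offline procedure such that, on every admissible device, with probability at least $1-\delta$,*
$$\big|\bar F_{\rm model}(\hat x)-\bar F_{\rm exact}(\hat x)\big|\le C\varepsilon_{m,n},\qquad r(\hat x)\le C\varepsilon_{m,n}^2.\tag{18}$$

*Many shots, $n\ge m^{2\beta/p}$.* Select the anchor from one half of the data, which changes only constants above. Let $\check T$ be the local polynomial at $x_*$, built from the other half with $h=m^{-1/p}$.

Here $(Nh^p)^{-1/2}=\sigma\le h^\beta$ and $\tau\le Ch$. Apply Eq. (17) conditionally on the anchor. Except with probability $\delta/2$, it gives $|\partial^\alpha\Psi(x_*)|\le Ch^{\beta-|\alpha|}$ for all $|\alpha|\le\ell$. The Taylor remainder of $\Psi$ comes from $T$ alone, so Eq. (16) holds with $H=h$:
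$$\omega\le C\tau h^{\beta-1}\le C(\sigma+m^{-\gamma}).$$
Equations (11) and (14) give the claim.

*Few shots, $n<m^{2\beta/p}$.* No anchor is needed. Put $h=N^{-1/(2\beta+p)}$ and $\lambda=h^\beta$, and identify $\mathfrak g$ with $\mathbb R^q$. For each $u\in\lambda\mathbb Z^q$ with $x_u=x_0+Ju\in\mathcal B$, let $\hat T_u$ be the value at $x_u$ of the local polynomial built there. Return the point $\hat u$ that minimizes $|\Pi\hat T_u|$.

By Eq. (17) with $\nu=q+1$ and a union bound,
$$\Pr\Big(\exists u:\ |\hat T_u-T(x_u)|>K\lambda+\tfrac14|u-u_*|\Big)\le C\sum_u\Big(K+\frac{|u-u_*|}{\lambda}\Big)^{-q-1}\le\frac CK.$$
Outside this event, Eq. (5) gives
$$\tfrac12|u-u_*|-K\lambda\le|\Pi\hat T_u|\le\tfrac32|u-u_*|+K\lambda$$
at every grid point. Comparison with the grid point nearest to $u_*$ shows that $|\hat u-u_*|\le CK\lambda$. Both terms on the right of Eq. (11) are then at most $CK\lambda$. This completes the proof of (C3).

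Since $p>q$, we have $\gamma>\beta/p$. The rate $\varepsilon_{m,n}$ therefore never exceeds the order of Eq. (10), and it is smaller by a power of $m$ once $n\ge m^{2\beta/p+\kappa}$. No improvement in training can make Eq. (1) deliver this accuracy on all admissible devices.

### D. Optimal Allocation of Shots

Now fix a large budget $N$ and allow any $m,n$ with $mn\le N$. The minimax coherent infidelity, at any fixed confidence above $1/2$, is
$$r_N=\Theta\Big(N^{-\frac{2\gamma}{2\gamma+1}}\Big),\quad\text{attained at}\quad m_*\asymp N^{\frac1{2\gamma+1}},\quad n_*\asymp N^{\frac{2\gamma}{2\gamma+1}}.\tag{19}$$

The upper bound is (C3). For the lower bound, fix $\chi$ with $2\beta/p<\chi<2\gamma$ and consider three cases.

1. If $m\le m_*$, apply Appendix B with $m_*$ pulses, since extra pulses can be ignored. This gives $r\ge cm_*^{-2\gamma}$.
2. If $m>m_*$ and $n\ge m^\chi$, the logarithm-free form of (C1) gives $r\ge c/n\ge cm_*/N$.
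3. If $m>m_*$ and $n<m^\chi$, then $n\le N^{\chi/(1+\chi)}$. Equation (7) gives $r\ge cN^{-\chi/(1+\chi)}/\ln N$, which exceeds the rate in Eq. (19).

Reaching coherent infidelity $r$ thus takes $\Theta(r^{-1-1/(2\gamma)})$ shots. The exponent is at most $1+q/2$ for every $p$. With a bounded number of shots per pulse, (C1) and (C3) give the larger exponent $1+p/(2\beta)$, up to a logarithm. Few-shot data do drive the coherent error to zero, as Ref. [2] suggested, but at a polynomially higher cost.

## III. Practical Implementation

### A. Experimental procedure

The anchor requires no feedback from the device, so it fits into an open-loop pipeline.

- **(S1) Configure.** Compute $x_0$ and $\mathcal B$ from the Whitebox. Divide the budget according to Eq. (19).
- **(S2) Collect.** Measure the random pulses and hold out half of them.
- **(S3) Anchor.** Take the first held-out pulse in $\mathcal B$ with $|\Pi Y_i|\le\tau$.
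- **(S4) Train.** Fit a model to the other half. A network with bounded $\|\check T\|_\beta$ gives Eq. (15), and a local polynomial gives Eq. (18). A ReLU network with bounded Lipschitz norm is covered by $\beta=1$.
- **(S5) Calibrate.** Correct and optimize the model as in Eq. (13), and report its AGF at $\hat x$.

The sampling does not depend on the target. The same dataset can be reused for any gate that satisfies the requirements.

### B. Example: superconducting-qubit pulses

The pulse family of Ref. [2] has ten amplitudes, ten widths and one DRAG coefficient, so $p=21$. Table I evaluates the rates for this number of parameters and for a two-qubit family with 60 parameters.

**Table I.** Worst-case scaling with the budget $N$. The fourth column is the limit set by Eq. (10). The sixth holds up to a logarithm. The fifth and seventh use the allocation in Eq. (19).

| $d$ | $p$ | $\beta$ | Limit of a $\sqrt\Delta$ bound | AGF error bound at $\hat x$ | $r$, bounded $n$ | $r$, optimal $n$ |
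|---|---|---|---|---|---|---|
| 2 | 21 | 1 | $N^{-1/23}$ | $N^{-1/5}$ | $N^{-2/23}$ | $N^{-2/5}$ |
| 2 | 21 | 2 | $N^{-2/25}$ | $N^{-8/37}$ | $N^{-4/25}$ | $N^{-16/37}$ |
| 4 | 60 | 2 | $N^{-1/32}$ | $N^{-1/14}$ | $N^{-1/16}$ | $N^{-1/7}$ |

These are asymptotic rates, and their constants depend on $p$. We have not checked (R1) for the particular pulses of Ref. [2]. The bound (15) also improves on $\sqrt\Delta$ only when $\Delta$ is well above $1/n$. The test loss reported in Ref. [2] is close to the shot-noise floor, so we claim no gain on that dataset.

## IV. Conclusion

We replaced an average, single-qubit bound on the AGF error with guarantees at the calibrated pulse, in every dimension. With enough shots per pulse, these guarantees are polynomially stronger than any bound proportional to the square root of the excess loss. The coherent infidelity is optimal up to one logarithm for every division of the data, and up to constants at the best division.

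The exact logarithmic factor in the few-shot regime remains open. Our lower bound concerns random pulses and finite smoothness, so it does not limit designed or closed-loop experiments, or devices known to follow a parametric model. The analysis assumes known preparation and measurement, no leakage and no drift. Removing these assumptions, and optimizing pulse-dependent decoherence together with the coherent error, are natural next steps.

## Appendix A: Geometry near the target

For $V\in\mathcal G$ we have $\langle V-I,I\rangle=-\frac12|V-I|^2$. We also have $|(1-\Pi)(V-I)|\le C_d|V-I|^2$, by the exponential map near $I$ and by compactness elsewhere. Since $\Pi I=0$, the condition $|T-I|\le1/(4C_d)$ implies
$$\langle V-I,T\rangle\le-\tfrac14|V-I|^2+|V-I|\,|g|\le|g|^2.$$

By (R1), the derivative of $\Pi R$ at $x_0$ has a right inverse $J$. Choose $b$ so small that, on $2\mathcal B$, we have $|R-I|\le1/(8C_d)$ and $\Pi R$ obeys the second inequality of Eq. (5) with constant $1/8$. For small $\eta$, (G1) follows.

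Put $C_0=\frac43\|J\|$. Under the hypothesis of (G2), the map $u\mapsto u-g(x+Ju)$ is a contraction of the ball $|u|\le\frac43|g(x)|$ into itself. Its fixed point gives the required zero. Since $|g(x_0)|\le\eta$, taking $x=x_0$ gives $u_*$.

For (G3), write $x=x_0+z+Ju$ with $z$ orthogonal to the range of $J$. For $|z|\le c$ and small $\eta$, each slice of fixed $z$ contains a zero within $b/2$ of $x_0$. By Eq. (5), $|g|\le t$ on a $u$-ball of radius $4t/5$ about that zero. Integrating over $z$ gives the lower volume bound.

Equation (5) also shows that $\{|g|\le t\}\cap\mathcal B$ meets each slice in a set of diameter at most $Ct$. Its volume inside $Q$ is therefore at most $Ch^{p-q}t^q$. Summing over the shells $2^lt<|g|\le2^{l+1}t$ gives Eq. (6).

Appendix B needs the same estimates for $\rho_f$ on all of $\mathcal X$. For $\|f\|_\beta\le c_0$, a cube $Q$ of side $2h\le2$, and $\nu>q$, they read
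$$\operatorname{vol}\{x\in Q\cap\mathcal X:\rho_f\le t\}\le Ch^{p-q}t^q,\qquad\int_{Q\cap\mathcal X}\min\{1,(t/\rho_f)^\nu\}\le C_\nu h^{p-q}t^q.\tag{A1}$$

To prove them, use (R1) to cover the compact set $\{x\in\mathcal X:R(x)=I\}$ by finitely many open balls, each with its own right inverse. For small $c_0$, the function $\Pi(R-e^{-fA})$ obeys the second inequality of Eq. (5) on each ball, and its norm is at most $\rho_f$. Outside the balls, $\rho_f\ge t_1$ for a constant $t_1>0$. The slice argument gives the volume bound for $t<t_1$, and the bound is trivial for $t\ge t_1$. Summing over shells gives the integral bound.

## Appendix B: Lower bound with unlimited shots

Here the protocol receives the exact values $f(x_i)$. It may search the whole solution manifold for a favorable cluster of samples. We therefore use a prior with polynomials of high degree, which no cluster can determine.

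*The prior.* Let $h=m^{-1/p}$ and $a=ch^\beta\le h$. Put
$$f_\xi(x)=a\sum_j\sum_{|\alpha|\le m}\xi_{j\alpha}\,2^{-|\alpha|}\phi_j(x)\,(x/h-j)^\alpha,$$
where the $\xi_{j\alpha}$ are independent with density proportional to $(1-\xi^2)^q$ on $(-1,1)$.

The supports have bounded overlap, and $\sum_\alpha2^{-|\alpha|}(1+|\alpha|)^{\lceil\beta\rceil}$ converges. Hence $|f_\xi|\le Ca$ and $\|f_\xi\|_\beta\le c_0$ for every $\xi$. Define
$$S_j=\max_\alpha\frac{2^{-|\alpha|}}{1-|\xi_{j\alpha}|}\ge1.$$
Our choice of density makes $\mathbb E(1-|\xi_{j\alpha}|)^{-q}$ finite, so $\mathbb ES_j^q\le C$.

*A perturbation invisible in the data.* For $x\in\mathcal X$ and $j=j(x)$, let
$$\Gamma(x)=\prod_{x_i\in Q_j}\frac{|x-x_i|}{h},\qquad\psi_x(y)=\prod_{x_i\in Q_j}\frac{\langle y-x_i,\,x-x_i\rangle}{h\,|x-x_i|}.$$
Empty products equal $1$, and $\psi_x$ is defined when $\Gamma(x)>0$. The function $\phi_j\psi_x$ vanishes at every sample and equals $\Gamma(x)$ at $x$.

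Let $w(x)$ be the coefficient vector, supported on index $j$, with $f_{w(x)}=4\lambda\phi_j\psi_x/\Gamma(x)$. Set $w(x)=0$ if $\Gamma(x)=0$. As a polynomial in $y/h-j$, $\psi_x$ has degree $k_j\le m$, and its coefficients have absolute sum at most $(2\sqrt p)^{k_j}$. With $b_1=8\sqrt p$, this gives
$$\sum_\alpha\frac{|w_{j\alpha}(x)|}{1-|\xi_{j\alpha}|}\le\frac{4\lambda S_jb_1^{k_j}}{a\,\Gamma(x)}.\tag{B1}$$

Put $\theta=56q\lambda/a$, which we will choose at most $1$. Split the success event into $\mathcal A$, on which
$$\Gamma(\hat x)\ge\theta S_jb_1^{k_j}\qquad\text{for }j=j(\hat x),\tag{B2}$$
and $\mathcal A'$, on which Eq. (B2) fails.

*The event $\mathcal A$.* Fix the samples and the protocol's randomness. Let $\mathcal K$ be the kernel of the linear map $\xi\mapsto(f_\xi(x_i))_i$. Then $\hat x$ depends only on the component of $\xi$ orthogonal to $\mathcal K$, while $w(\hat x)\in\mathcal K$. By Fubini's theorem, the maps
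$$\Phi_l(\xi)=\xi+l\,w(\hat x),\qquad l=0,\dots,7,$$
preserve Lebesgue measure. They are injective and leave $\hat x$ unchanged.

On $\mathcal A$, the sum in Eq. (B1) is at most $1/(14q)$. So $\Phi_l$ keeps $\xi$ in the support of the prior and multiplies its density by at least
$$\prod_\alpha\Big(1-\frac{l|w_{j\alpha}|}{1-|\xi_{j\alpha}|}\Big)^q\ge1-\frac{7q}{14q}=\frac12.$$

The eight sets $\Phi_l(\mathcal A)$ are disjoint. Indeed, an overlap would give two successes at the same pulse whose values of $f$ differ by at least $4\lambda$, contradicting Eq. (9). Each set has probability at least $\Pr(\mathcal A)/2$, so $\Pr(\mathcal A)\le1/4$.

*The event $\mathcal A'$.* Success implies $\rho_0(\hat x)\le\lambda+Ca\le Ch$. Hence $\rho_0\le Ch$ throughout $Q_{j(\hat x)}\cap\mathcal X$. By Eq. (A1) applied to all of $\mathcal X$, the set $\{\rho_0\le Ch\}$ has volume at most $Ch^q$. Thus $j(\hat x)$ belongs to a deterministic set of at most $Ch^{q-p}$ indices. Fix one such $j$.

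If $k_j=0$, failure of Eq. (B2) requires $\theta S_j>1$. This has probability at most $C\theta^q$.

Otherwise, let $x_i$ be the sample in $Q_j$ nearest to $\hat x$. Every other sample $x_l\in Q_j$ satisfies $|\hat x-x_l|\ge|x_i-x_l|/2$. Failure of Eq. (B2) then implies
$$|\hat x-x_i|\le b_1\theta hS_jW_i,\qquad W_i=\prod_{l\ne i,\ x_l\in Q_j}\frac{2b_1h}{|x_l-x_i|}\ge1.$$
Since $\rho_f$ is Lipschitz and $\lambda\le\theta h$, some sample satisfies
$$x_i\in Q_j,\qquad\rho_f(x_i)\le C\theta hS_jW_i.\tag{B3}$$
This condition no longer involves the protocol.

Take $\nu=q+\frac12$. Because $\nu<p$, the singularity $|x_l-x_i|^{-\nu}$ is integrable. Independence of the samples gives, for $x_i\in Q_j$,
$$\mathbb E[W_i^\nu\mid x_i]\le(1+Ch^p)^{m-1}\le C.$$
Condition on $\xi$, which is independent of the samples. By Markov's inequality and Eq. (A1), a given $i$ satisfies Eq. (B3) with probability at most
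$$C\int_{Q_j\cap\mathcal X}\min\big\{1,(\theta hS_j/\rho_f)^\nu\big\}\,dx\le Ch^p\theta^qS_j^q.$$
Summing over $i$, averaging over $\xi$, and summing over $j$ gives $\Pr(\mathcal A')\le Ch^{q-p}\theta^q$.

Choose $\theta=ch^{p/q-1}$ so that this is at most $1/8$. The success probability is then at most $3/8$ at tolerance
$$\lambda=\frac{a\theta}{56q}\ge ch^{\beta-1+p/q}\ge cm^{-\gamma}.$$
Some device in the support of the prior has success probability at most $3/8$. Equation (8) completes the proof.

## Appendix C: Local polynomial fit

Choose points in the open unit ball at which interpolation by polynomials of degree at most $\ell$ is uniquely solvable. Surround them by small disjoint balls $O_a$ inside the unit ball. By continuity, the interpolation matrix has a uniformly bounded inverse for every choice of one point from each $O_a$.

Let $k_H$ be the smallest number of samples in any of the sets $x+HO_a$. Call a scale $H\le b$ *good* if $k_H\ge c_1mH^p$. For small $c_1$, Chernoff's bound shows that $H$ fails to be good with probability at most $Ce^{-cmH^p}$.

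Use the smallest good scale of the form $H=2^lh$ with $l\ge0$. Form $k_H$ disjoint groups of samples, each with one sample from every set $x+HO_a$. Interpolate the $Y_i$ in each group, and let $P$ be the average of the interpolants. If no scale is good, set $P=0$.

Condition on the pulses. Interpolation reproduces the Taylor polynomial of $T$, so the bias of $\partial^\alpha P(x)$ is at most $CH^{\beta-|\alpha|}$. The groups have independent, centered noise. By Eq. (4) and the Marcinkiewicz–Zygmund inequality, the noise in $\partial^\alpha P(x)$ has $L^\nu$ norm at most
$$C_\nu H^{-|\alpha|}\sigma/\sqrt{k_H}\le C_\nu H^{-|\alpha|}(NH^p)^{-1/2}.$$

The conditional error is therefore at most $C2^{l\beta}$ times the right-hand side of Eq. (17). The same holds when no scale is good, with $l$ the first index for which $2^lh>b$, because the error is then bounded by a constant. Since $mh^p\ge1$, index $l\ge1$ is reached with probability at most $C\exp(-c2^{(l-1)p})$. Summing over $l$ proves Eq. (17).

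## References

[1] A. Youssry, G. A. Paz-Silva and C. Ferrie, npj Quantum Inf. **6**, 95 (2020).

[2] P. Pathumsoot, A. Chantasri, M. Hajdušek and R. Van Meter, "Graybox characterization and calibration with finite-shot estimation on superconducting-qubit experiments," arXiv:2508.12822.

[3] P. Pathumsoot, M. Hajdušek and R. Van Meter, "Probabilistic Graybox characterization of quantum devices with Bayesian neural networks," arXiv:2509.24232.

[4] "Graybox-based model identification and control of a two-qubit system," arXiv:2612.27455.

[5] B. Y. Gan, P.-W. Huang, E. Gil-Fuster and P. Rebentrost, "Concept learning of parameterized quantum models from limited measurements," arXiv:2408.05116.

[6] Y. Lu *et al.*, "Near-optimal learning of observable dynamics in digital quantum simulation," arXiv:2612.06634.

[7] C. J. Stone, Ann. Statist. **10**, 1040 (1982).

[8] R. DeVore, R. D. Nowak, R. Parhi, G. Petrova and J. W. Siegel, "Optimal recovery meets minimax estimation," arXiv:2502.17671.

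[9] A. B. Tsybakov, Probl. Control Inf. Theory **19**, 181 (1990).

[10] A. V. Nazin, B. T. Polyak and A. B. Tsybakov, IEEE Trans. Inf. Theory **38**, 1577 (1992).

[11] A. Akhavan, D. Gogolashvili and A. B. Tsybakov, "Estimating the minimizer and the minimum value of a regression function under passive design," arXiv:2211.16457.

[12] E. Berger, V. Maurya, Z. M. McIntyre, K. X. Wei, H. Haas and D. Puzzuoli, "Dimensionality reduction for closed-loop quantum gate calibration," arXiv:2412.05230.

[13] M. A. Beaumont, W. Zhang and D. J. Balding, Genetics **162**, 2025 (2002).

[14] N. M. Alexandrov, J. E. Dennis, R. M. Lewis and V. Torczon, Struct. Optim. **15**, 16 (1998).

[15] M. A. Nielsen, Phys. Lett. A **303**, 249 (2002).

[16] T. Abad, J. Fernández-Pendás, A. Frisk Kockum and G. Johansson, Phys. Rev. Lett. **129**, 150504 (2022).

[17] R. Demkowicz-Dobrzański, J. Kołodyński and M. Guţă, Nat. Commun. **3**, 1063 (2012).

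[18] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009).
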